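# A short proof of local regularity for the complex Green operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh proved that the σ-superlogarithmic property implies local hypoellipticity of the Kohn Laplacian, together with local Sobolev estimates for the complex Green operator and its related operators. We derive all of these from one regularity statement for a first-order system. That statement is proved one dyadic frequency at a time, directly for distributions, so no elliptic regularization is needed. The proof also removes several hypotheses.

## 1. The theorem

Let $M$ be a pseudoconvex CR manifold of hypersurface type and dimension $2n+1$, with a Hermitian metric and a volume element. It need not be compact or embedded. Let $U\subset M$ be an open set with a frame $L_1,\dots,L_n,\bar L_1,\dots,\bar L_n,T$. The $L_j$ are an orthonormal basis of $T^{1,0}M$, with dual forms $\omega_j$, and $T=-\bar T$ is dual to the contact form. Write
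$$[L_i,\bar L_j]=c_{ij}T+\sum_k\big(c_{ij}^kL_k+d_{ij}^k\bar L_k\big).$$
The Levi form is $\Theta=(c_{ij})\ge0$. For a real function $\phi$, the form $\mathcal L_\phi=\frac12(\partial_b\bar\partial_b-\bar\partial_b\partial_b)\phi$ has the Hermitian matrix
$$\phi_{ij}=\bar L_jL_i\phi+\tfrac12c_{ij}T\phi+\sum_kc_{ij}^kL_k\phi .\tag{1}$$

Scalar operators act on forms coefficientwise. Let $e_j=\bar\omega_j\wedge{}$, and let $\iota_j$ be its adjoint. For a Hermitian matrix $H$ put
$$H(v,v')=\sum_{i,j}H_{ij}\langle\iota_iv,\iota_jv'\rangle,\qquad H(v)=H(v,v),\qquad \partial\phi\lrcorner v=\sum_j(L_j\phi)\iota_jv .$$

Fix $q_0\ge1$ and $\sigma\in C_c^\infty(U)$ with $0\le\sigma\le1$, and set
$$S_t(v)=\log t\,|\mathcal L_\sigma(v)|+\log^2t\,|\partial\sigma\lrcorner v|^2 .$$

**Hypothesis (P).** There are positive functions $f,f_0$ tending to infinity, with $f(t)\le t^{1/2}$, and smooth real functions $\lambda_t$ on $U$, $t\ge1$, such that $|\lambda_t|\le c_0$ and
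$$(\mathcal L_{\lambda_t}+t\Theta)(v)\ge f_0(t)^2S_t(v)+f(t)^2|v|^2\tag{2}$$
pointwise for all $(0,q_0)$-forms $v$.

Khanh's σ-superlogarithmic property [8, Definition 1.1] requires (2) and $|T^k\lambda_t|\le c_kt^{k/2}$ for all $k\ge0$. Hypothesis (P) keeps only $k=0$.

On $L^2(M)$ we use the maximal extension of $\bar\partial_b$ and its Hilbert adjoint. If $\bar\partial_b$ has closed range in all degrees, the Green operator $G$ is bounded and $\Box_bG=I-\Pi$, where $\Pi$ is the harmonic projection. Moreover $G$ commutes with $\bar\partial_b$ and $\bar\partial_b^*$ on their domains. As usual, $G\bar\partial_b$ and $G\bar\partial_b^*$ denote the bounded extensions $\bar\partial_bG$ and $\bar\partial_b^*G$.

For cutoff functions, $\zeta\prec\zeta'$ means that $\zeta'=1$ on $\operatorname{supp}\zeta$. The operator $f(\Lambda)$ is the multiplier $f(\sqrt{1+|\xi|^2})$ in local coordinates. Norms are defined with a partition of unity if several charts are needed.

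**Theorem.** *Assume (P), and let $q_0\le q\le n-q_0$.*

**(a)** *If $u$ is a distribution $(0,q)$-form and $\Box_bu$ is smooth near $\operatorname{supp}\sigma$, then $u$ is smooth in the interior of $\{\sigma=1\}$.*

**(b)** *Suppose that $\bar\partial_b$ has closed range in all degrees. Let $s\ge0$ and $\zeta_0\prec\sigma\prec\zeta_1$. For each operator $B$ in column $j$ of the table,*
$$\|f^j(\Lambda)\zeta_0B\varphi\|_{H^s}\le C\big(\|\zeta_1\varphi\|_{H^s}+\|\varphi\|_{L^2}\big)$$
*for all $\varphi\in L^2(M)$ of the indicated degree with $\zeta_1\varphi\in H^s$.*

| degree of $\varphi$ | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $q$ | $I-\bar\partial_b\bar\partial_b^*G,\ \ I-\bar\partial_b^*\bar\partial_bG$ | $\bar\partial_bG,\ \ \bar\partial_b^*G$ | $G$ |
| $q-1$ | $I-\bar\partial_b^*G\bar\partial_b$ | $G\bar\partial_b$ | $\bar\partial_b^*G^2\bar\partial_b$ |
| $q+1$ | $I-\bar\partial_bG\bar\partial_b^*$ | $G\bar\partial_b^*$ | $\bar\partial_bG^2\bar\partial_b^*$ |

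This contains the main theorem of [8], Theorem 1.3.

### Previous work

Kohn [11] proved that a superlogarithmic estimate implies hypoellipticity of $\Box_b$. Hypoellipticity without such an estimate was obtained by Kohn [10], Christ [5], and Baracco, Pinton and Zampieri [3]. Baracco, Khanh, Pinton and Zampieri [2] treated embedded manifolds on which the derivatives of the cutoffs are superlogarithmic multipliers, assuming also that the $c_{ij}^k$ are subelliptic multipliers.

Khanh [8] proved the theorem under the σ-superlogarithmic property, with closed range and $u,\Box_bu\in L^2$ assumed in (a). I know of no other proof. His argument uses the sharp Gårding inequality and commutator estimates for exponentials of $\lambda_t$. It then establishes a priori estimates successively for $(\bar\partial_b,\bar\partial_b^*)$, for $\Box_b$, and for an elliptic perturbation $\Box_b^\delta$. Finally it passes to the limit, using finite-dimensionality of the harmonic space.

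### What is new

1. One first-order statement, Proposition 4, gives (a) and the whole table by substitution. No separate energy estimate for $\Box_b$ is needed.
2. A recursive inequality between dyadic pieces, which are already smooth, replaces the elliptic regularization and the finite-dimensionality argument.
3. We estimate the Levi term before introducing $\lambda_t$. Hence $\lambda_t$ is never commuted with a pseudodifferential operator. The sharp Gårding inequality is not used.

As a result, the derivative bounds on $\lambda_t$ are unnecessary, and (a) holds for distributions without closed range. Section 6 also removes the global regularity hypothesis from the three-dimensional estimates of [8].

Several ingredients are borrowed. The variable order $s\sigma(x)$ and the conjugation symmetry appear in Kohn [11]; see also [5]. The dyadic weight, its combination with an exponential of $\lambda_t$ in the manner of Catlin [4], and the passage to higher degrees are as in [8]. The first-order system is modelled on the mixed formulation of the Hodge Laplacian [1]. Recursive inequalities for dyadic pieces are a known device in elliptic regularity; see for example [12]. Beyond basic functional analysis, we use without proof only the textbook calculus stated in §2.2.

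## 2. Tools

In §§2–4, $D$ is any operator on $U$ that raises degree by one and equals $\sum e_j\bar L_j$ up to a smooth term of order zero. Its formal adjoint is $D^*$. The main example is $D=\bar\partial_b$.

Inequality (2) holds in every degree $p\ge q_0$. Indeed, if $v$ has degree $p+1$, then $\sum_kH(\iota_kv)=pH(v)$ and $\sum_k|\iota_kv|^2=(p+1)|v|^2$. Apply (2) in degree $p$ to each $\iota_kv$, sum, and use the triangle inequality on the $\mathcal L_\sigma$ term.

### 2.1. The Morrey–Kohn–Hörmander inequality

This inequality is classical in origin; see [7], and [9] for the CR version.

**Lemma 1.** *For smooth real $\phi$ and smooth forms $v$ supported in a fixed compact subset of $U$,*
$$\int\big(\mathcal L_\phi(v)+\operatorname{Re}\Theta(Tv,v)\big)e^{-\phi}\le\int\big(2|Dv|^2+2|D^*v+\partial\phi\lrcorner v|^2+C|v|^2\big)e^{-\phi},$$
*with $C$ independent of $\phi$ and $v$.*

*Proof.* Work in $L^2(e^{-\phi})$. The adjoint of $\bar L_j$ is $-\delta_j$, where $\delta_j=L_j-L_j\phi+a_j$ and $a_j$ is smooth and independent of $\phi$. The anticommutation relations for $e_j,\iota_i$ and integration by parts give
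$$\Big\|\sum_j e_j\bar L_jv\Big\|_\phi^2+\Big\|\sum_j\iota_j\delta_jv\Big\|_\phi^2=\sum_j\|\bar L_jv\|_\phi^2+\sum_{i,j}\big([\delta_i,\bar L_j]\iota_iv,\iota_jv\big)_\phi .$$
The two forms on the left are $Dv$ and $-(D^*v+\partial\phi\lrcorner v)$, up to terms $O(|v|)$ independent of $\phi$. By (1),
$$[\delta_i,\bar L_j]=\phi_{ij}+c_{ij}\big(T-\tfrac12T\phi\big)+\sum_k\big(c_{ij}^k\delta_k+d_{ij}^k\bar L_k\big)+O(1),$$
where the last term is a function independent of $\phi$.

Take real parts. The $T\phi$ term drops out because $T\phi$ is imaginary. After the $\delta_k$ are integrated by parts, the last two terms contribute at most $C\|v\|_\phi\sum\|\bar L_kv\|_\phi+C\|v\|_\phi^2$ in absolute value. This is at most $\sum\|\bar L_kv\|_\phi^2+C'\|v\|_\phi^2$. ∎

### 2.2. Frequency localization

From now on $t=2^k$, $k\ge0$, is the frequency. Let $\Psi$ be the class of compactly supported, compactly microlocalized semiclassical operators $A=A_t$ on $U$, with parameter $1/t$. Concretely, $A$ is a finite sum of operators $\chi\,a_t(x,-i\partial_x/t)\chi$ in charts, plus a negligible operator. Here $\chi$ is a cutoff and the scalar or matrix symbols $a_t$ are bounded in $C_c^\infty$. *Negligible* means that the kernel has fixed compact support and is $O(t^{-\infty})$ in $C^\infty$.

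We write $\equiv$ for equality modulo negligible operators, and $\operatorname{WF}(A)\subset T^*U$ for the compact essential support of the symbol. We use the following standard facts; see [6, §§E.1–E.2] and [13].

- **(C1)** The kernel of $A\in\Psi$ is $O\big(t^{2n+1}(1+t\operatorname{dist}(x,y))^{-l}\big)$ for every $l$. If $u\in H^{-N}_{\rm loc}$ with $N\ge0$, then $\|Au\|_{L^2}=O(t^N)$. If $A$ is scalar with principal symbol $a$, its $L^2$ operator norm is at most $\sup|a|+o(1)$.
- **(C2)** Let $Y$ be a first-order differential operator. Then $t^{-1}YA\in\Psi$, and principal symbols multiply. If $A$ is scalar, then $[Y,A]\in\Psi$ and $\operatorname{WF}([Y,A])\subset\operatorname{WF}(A)$.
- **(C3)** If $K\subset\Omega\subset T^*U$ with $K$ compact and $\Omega$ open, there is a scalar $E\in\Psi$ with $\operatorname{WF}(E)\subset\Omega$ and principal symbol in $[0,1]$ that is microlocally the identity near $K$. In particular $EA\equiv AE\equiv A$ when $\operatorname{WF}(A)\subset K$.
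- **(C4)** If the elliptic sets of $B_1,\dots,B_l$ cover $\operatorname{WF}(A)$, then $A\equiv\sum A_iB_i$ with $A_i\in\Psi$. Each $B_i$ may belong to $\Psi$ or have the form $t^{-1}Y$.

**Convention.** Inequalities are asserted for large $t$, and additive errors $O(t^{-\infty})$ are omitted. Constants may depend on the fixed distributions under consideration, but not on $t$. This suffices because the estimates in (b) will come from the closed graph theorem.

### 2.3. The weight

Fix $s,N\ge0$, and put
$$m=s+N+2,\qquad w=t^{m\sigma-N-2},\qquad \|v\|=\|wv\|_{L^2(U)}.$$
Let $(\cdot,\cdot)$ be the corresponding inner product. We have $w\le t^s$, with equality where $\sigma=1$, and $w=t^{-N-2}$ where $\sigma=0$.

Since $f$ need not be monotone, we use instead
$$F=F(t)=\sup_{r\ge1}\frac{f(r)}{\sqrt{1+r/t}} .$$
This function is nondecreasing and satisfies $f(t)/\sqrt2\le F(t)\le t^{1/2}$. Both $w$ and $F$ change by bounded factors when $t$ is doubled.

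**Lemma 2.** *If $A\in\Psi$ is scalar and $b$ is a matrix function that is locally Hölder continuous of exponent $\frac12$, then*
$$\|[wb,A]v\|_{L^2}\lesssim t^{-1/2}\|v\|.$$
*Moreover $\|Av\|\lesssim\|v\|$ for every $A\in\Psi$. Both bounds are uniform in $v$.*

*Proof.* Let $K$ be the kernel of $A$, and let $\rho=\operatorname{dist}(x,y)$. The kernel of $[wb,A]w^{-1}$ is
$$K(x,y)\Big(\frac{w(x)}{w(y)}b(x)-b(y)\Big).$$
For $\rho>t^{-1/2}$ it is $O(t^{-\infty})$ by (C1). For $\rho\le t^{-1/2}$ we have $|\log(w(x)/w(y))|\lesssim\rho\log t\lesssim\rho^{1/2}$, so the bracket is $O(t^{-1/2}(t\rho)^{1/2})$. Now (C1) and Schur's test give the first claim. For the second, take $b=1$ and treat each matrix entry of $A$ separately. ∎

In particular, in the situation of (C4), $\|Au\|\lesssim\sum\|B_iu\|$ for every distribution $u$.

Let $\tau$ be the real symbol of $t^{-1}T$. Let $\Sigma\subset T^*U$ be the line bundle on which the symbols $z_j$ of all the $t^{-1}\bar L_j$ vanish, and put $\Sigma^\pm=\Sigma\cap\{\pm\tau\ge0\}$. The operator $t^{-1}(D+D^*)$ is elliptic off $\Sigma$, because the square of its symbol is $\sum|z_j|^2$. Write $\Psi_{\rm e}$ for the set of scalar $A\in\Psi$ with $\operatorname{WF}(A)\cap\Sigma=\emptyset$.

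Fix a scalar $P\in\Psi$ with $\operatorname{WF}(P)\subset\{|\tau-1|<\frac12\}$ that is elliptic on the part of $\Sigma\cap\{\frac23\le\tau\le\frac43\}$ over $\operatorname{supp}\sigma$.

If $A\in\Psi$ and $\operatorname{WF}(A)\cap\Sigma^-=\emptyset$, there are an integer $l$ and $A'\in\Psi_{\rm e}$ such that
$$\|Au\|\lesssim\sum_{|i|\le l}\|P_{2^it}u\|+\|A'u\|+t^{-2}\qquad\text{for each }u\in H^{-N}_{\rm loc}.\tag{3}$$
Indeed, each point of $\operatorname{WF}(A)$ lies off $\Sigma$, or lies over $U\setminus\operatorname{supp}\sigma$, or is an elliptic point of some dilate $P_{2^it}$. Apply compactness and (C4). For points of the second kind, use operators supported off $\operatorname{supp}\sigma$; these contribute $O(t^{-N-2}t^N)$ by (C1).

## 3. The estimate at one frequency

**Lemma 3.** *Let $u,h$ be distribution forms of degrees $p\ge q_0$ and $p-1$. Suppose that either $A\in\Psi_{\rm e}$ and $R=t$, or $A=P$ and $R=F$. Then $v=Au$ and $g=Ah$ satisfy*
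$$R\|v\|+\|g\|\lesssim\|Dv\|+\|D^*v+g\|+R^{-1}\|Dg\|.\tag{4}$$

*Proof.* The forms $v,g$ are smooth and supported in a fixed compact set. Put $Q=\|Dv\|+\|D^*v\|$. We first prove
$$R\|v\|\lesssim Q,\qquad \log t\,\|\partial\sigma\lrcorner v\|\le o(1)\,Q.\tag{5}$$

*Step 1: the case $A\in\Psi_{\rm e}$.* Choose $E\in\Psi_{\rm e}$ with $EA\equiv A$. By (C4), $E\equiv A_1t^{-1}(D+D^*)$ for some $A_1\in\Psi$. Lemma 2 gives $t\|v\|\lesssim Q$, which implies (5).

*Step 2: the case $A=P$.* Put
$$\mathcal E=Q^2+\|v\|^2+\int S_t(v)w^2 .$$
For $r\ge1$ let $\psi=\epsilon e^{\lambda_r}$, where $\epsilon$ is either $0$ or $e^{-c_0}/4$. Apply Lemma 1 with $e^{-\phi}=e^{-\psi}w^2$. We have
$$\mathcal L_\phi(v)=\psi\mathcal L_{\lambda_r}(v)+\psi|\partial\lambda_r\lrcorner v|^2-2m\log t\,\mathcal L_\sigma(v),$$
$$2|D^*v+\partial\phi\lrcorner v|^2\le4\psi^2|\partial\lambda_r\lrcorner v|^2+C\big(|D^*v|^2+S_t(v)\big).$$
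Since $4\psi^2\le\psi$, it follows that, uniformly in $r$,
$$\int\big(\psi\mathcal L_{\lambda_r}(v)+\operatorname{Re}\Theta(Tv,v)\big)e^{-\psi}w^2\le C\mathcal E.\tag{6}$$

We use (6) twice. The first use controls the Levi term. Let $b$ be the nonnegative square root of $\sum c_{ij}e_j\iota_i$, so that $\Theta(v,v')=\langle bv,bv'\rangle$. It is locally Hölder of exponent $\frac12$, because $|b(x)-b(y)|^2\le|b(x)^2-b(y)^2|$ in operator norm, by monotonicity of the matrix square root.

Choose $E$ as in (C3) with $EP\equiv P$ and $\operatorname{WF}(E)\subset\{|\tau-1|<\frac12\}$. By (C1), the scalar operator $(t^{-1}T-1)E$ has $L^2$ norm at most $\frac23$ for large $t$. Commuting it with $wb$ by Lemma 2 gives
$$\|b(t^{-1}Tv-v)\|\le\tfrac23\|bv\|+Ct^{-1/2}\|v\|.$$
Hence
$$\operatorname{Re}(bTv,bv)\ge\tfrac t4\|bv\|^2-C\|v\|^2,\qquad \|bTv\|\le2t\|bv\|+Ct^{1/2}\|v\|.$$
So (6) with $\epsilon=0$ yields
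$$t\|bv\|^2+t^{-1}\|bTv\|^2\lesssim\mathcal E.\tag{7}$$

Now take $\epsilon=e^{-c_0}/4$. By (7), the $\Theta$ term in (6) is at most $\|bTv\|\|bv\|\lesssim\mathcal E$ in absolute value. Also $r\|bv\|^2\lesssim(r/t)\mathcal E$. Therefore
$$\int(\mathcal L_{\lambda_r}+r\Theta)(v)\,\psi e^{-\psi}w^2\lesssim(1+r/t)\,\mathcal E.$$
The factor $\psi e^{-\psi}$ has a uniform positive lower bound, so (2) gives
$$\frac1{1+r/t}\Big(f_0(r)^2\int S_r(v)w^2+f(r)^2\|v\|^2\Big)\lesssim\mathcal E.\tag{8}$$
The constant and the omitted error, which comes only from (7), are independent of $r$.

Taking $r=t$ and using $f,f_0\to\infty$, we get $\|v\|^2+\int S_t(v)w^2\le o(1)\mathcal E$. This gives $\mathcal E\lesssim Q^2$ and the second part of (5). The supremum over $r$ in (8) gives the first part.

*Step 3: adding $g$, in either case.* Integration by parts with the weight $w^2$ gives
$$\|g\|^2=(g,D^*v+g)-(Dg,v)-2m\log t\,(g,\partial\sigma\lrcorner v).$$
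Let $Z$ be the right side of (4). By (5),
$$\|g\|^2\le Z\|g\|+CZQ+o(1)\|g\|Q.$$
Since $Q\le Z+\|g\|$, we obtain $\|g\|\lesssim Z$. Then $R\|v\|\lesssim Q\lesssim Z$. ∎

## 4. Regularity for a first-order system

For an integer $j$, let $X_j^\pm$ be the space of distribution forms $u$ on $U$ such that
$$\big(F^j\|Au\|\big)_{t=1,2,4,\dots}\in\ell^2\quad\text{for every }A\in\Psi\text{ with }\operatorname{WF}(A)\cap\Sigma^\mp=\emptyset .$$
These spaces decrease as $j$ increases.

**Proposition 4.** *Let $j\in\{0,1,2\}$, and let $u,h\in H^{-N}_{\rm loc}(U)$ have degrees $p\ge q_0$ and $p-1$. If*
$$Du\in X_j^+,\qquad D^*u+h\in X_j^+,\qquad Dh\in X_{j-1}^+,$$
*then $u\in X_{j+1}^+$ and $h\in X_j^+$.*

*Proof.* Put $\nu_R(A)=F^j(R\|Au\|+\|Ah\|)$. For every $A\in\Psi$ and $R\le t$, this is $O(t^m)$ by (C1). Below, $t=2^k$ and $(a_k)$ denotes a nonnegative $\ell^2$ sequence that may change from line to line.

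For $(A,R)$ as in Lemma 3, commute $A$ with $D$ and $D^*$ in (4). The hypotheses and $R\ge F$ give
$$\nu_R(A)\lesssim a_k+R^{-1}\big(\nu_R([D,A])+\nu_R([D^*,A])\big).\tag{9}$$

First let $A\in\Psi_{\rm e}$, and choose $A'\in\Psi_{\rm e}$ elliptic on $\operatorname{WF}(A)$. By (9), (C2) and (C4),
$$\nu_t(A)\lesssim a_k+t^{-1}\nu_t(A').$$
Repeating this more than $m$ times shows that $\nu_t(A)\in\ell^2$. Hence $\nu_F(A)\in\ell^2$ for all $A\in\Psi_{\rm e}$.

Next let $\beta_k$ be the value of $\nu_F(P)$ at $t=2^k$, with $\beta_k=0$ for $k<0$. Use (3), the doubling property of $w$ and $F$, and $F^{j+1}t^{-2}\le t^{-1/2}$. For every $A$ with $\operatorname{WF}(A)\cap\Sigma^-=\emptyset$ we get, for some $l$,
$$\nu_F(A)\lesssim a_k+(K\beta)_k,\qquad (K\beta)_k:=\sum_{|i|\le l}\beta_{k+i}.\tag{10}$$
It remains to show that $\beta\in\ell^2$.

Apply (10) to the two commutators in (9), with $A=P$. This gives
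$$\beta_k\le a_k+CF(2^k)^{-1}(K\beta)_k$$
for large $k$. Since $F\to\infty$, for any $\eta>0$ we have $\beta\le a+\eta K\beta$ at all indices, after changing finitely many $a_k$.

The operator $K$ preserves order. It is bounded on $\ell^2$, and also on the space with norm $\sup_k2^{-mk}|x_k|$, which contains $\beta$. Choose $\eta$ so that $\eta K$ has norm less than $1$ on both spaces. Then $(\eta K)^i\beta\to0$ termwise, and iteration gives
$$0\le\beta\le\sum_{i\ge0}(\eta K)^ia\in\ell^2 .\qquad∎$$

**Corollary 5.** *Suppose $D^2=0$, and put $\Box=DD^*+D^*D$. Let $j\in\{0,1\}$, and let $u\in H^{2-N}_{\rm loc}(U)$ have degree $p\ge q_0$. If $\Box u\in X_j^+$, then*
$$u\in X_{j+2}^+,\qquad Du,\ D^*u\in X_{j+1}^+,\qquad DD^*u,\ D^*Du\in X_j^+ .$$

*Proof.* Apply Proposition 4 to the pair $(Du,DD^*u)$, whose three data are $0,\Box u,0$. This gives $Du\in X_{j+1}^+$ and $DD^*u\in X_j^+$, hence also $D^*Du\in X_j^+$. Now apply it with index $j+1$ to the pair $(u,-D^*u)$, whose data are $Du,0,-DD^*u$. ∎

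**The negative direction.** Define an antilinear isometry $J$ from $(0,p)$-forms to $(0,n-p)$-forms on $U$ by
$$J(a\,\bar\omega_{i_1}\wedge\dots\wedge\bar\omega_{i_p})=(-1)^p\,\bar a\,\iota_{i_1}\cdots\iota_{i_p}(\bar\omega_1\wedge\dots\wedge\bar\omega_n).$$
Then $Je_j=-\iota_jJ$, and taking adjoints gives $J\iota_j=-e_jJ$. Thus $J\bar\partial_b^*J^{-1}$ equals $\sum e_j\bar L_j$ up to order zero. It is an admissible $D$, its square is zero, and its adjoint is $J\bar\partial_bJ^{-1}$.

Complex conjugation reverses frequencies, so $JX_j^-=X_j^+$. Consequently:

> Proposition 4 and Corollary 5 also hold for $X^-$, with $D=\bar\partial_b^*$, $p\le n-q_0$, and $h$ of degree $p+1$.

## 5. Proof of the theorem

We first compare the spaces $X_j^\pm$ with Sobolev spaces.

**Lemma 6.**

1. *Both spaces $X_0^\pm$ contain $H^s_{\rm loc}(U)$ and every $\varphi\in L^2(U)$ with $\sigma\varphi=0$.*
2. *If $u\in X_j^+\cap X_j^-$ and $\zeta_0\prec\sigma$, then $F^j(\Lambda)\zeta_0u\in H^s$.*

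*Proof.* In a chart let $\Delta_t=\gamma(-i\partial_x/t)$, where $\gamma\in C_c^\infty(\mathbb R^{2n+1}\setminus0)$.

(1) The operators $A$ in the definition of $X_0^\pm$ have wavefront set off the zero section. By (C4) and $w\le t^s$, the norm $\|A\varphi\|$ is bounded by a finite sum of terms $Ct^s\|\Delta_t\chi\varphi\|_{L^2}$, with $\chi$ a cutoff in a chart. For $\varphi\in H^s_{\rm loc}$ these are square summable by Plancherel's theorem. If $\sigma\varphi=0$, Lemma 2 gives $\|A\varphi\|\lesssim\|\varphi\|=t^{-N-2}\|\varphi\|_{L^2}$.

(2) By a partition of unity, assume that $\zeta_0$ is supported in a chart. Up to a rapidly decreasing tail, $\Delta_t\zeta_0$ belongs to $\Psi$ and has wavefront set off the zero section. Choose $E$ microlocally the identity near that set, with $\operatorname{WF}(E)$ also off the zero section.

The zero section is $\Sigma^+\cap\Sigma^-$. So $\operatorname{WF}(E)$ is covered by the elliptic sets of two operators $E_\pm\in\Psi$ with $\operatorname{WF}(E_\pm)\cap\Sigma^\mp=\emptyset$. Since $w=t^s$ on $\operatorname{supp}\zeta_0$,
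$$t^s\|\Delta_t\zeta_0u\|_{L^2}\lesssim t^s\|\zeta_0Eu\|_{L^2}\lesssim\|Eu\|\lesssim\|E_+u\|+\|E_-u\|.$$
Take $\gamma=1$ on $\{1\le|\xi|\le2\}$, multiply by $F^j$, and sum the squares. Plancherel's theorem and the doubling property of $F$ give the claim. ∎

**Proof of (a).** Shrink $U$ to a relatively compact neighbourhood of $\operatorname{supp}\sigma$ on which $\Box_bu$ is smooth. Choose $N$ with $u\in H^{2-N}_{\rm loc}(U)$. For every $s$, Lemma 6 gives $\Box_bu\in X_0^\pm$. Corollary 5 and its negative version give $u\in X_2^\pm\subset X_0^\pm$. Hence $\zeta_0u\in H^s$ for every $s$ and every $\zeta_0\prec\sigma$. ∎

**Proof of (b).** Take $N=2$ and $D=\bar\partial_b$. Suppose that $\alpha\in L^2(M)$ has degree at least $q_0$ and belongs to $X_j^+$, with $j\in\{0,1\}$. Since $\Box_b\Pi\alpha=0$, Corollary 5 gives $\Pi\alpha\in X_j^+$. Thus $\Box_bG\alpha=\alpha-\Pi\alpha\in X_j^+$, and a second application gives
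$$G\alpha\in X_{j+2}^+,\qquad DG\alpha,\ D^*G\alpha\in X_{j+1}^+,\qquad DD^*G\alpha,\ D^*DG\alpha\in X_j^+ .\tag{11}$$

Let $\varphi$ be as in (b). By Lemma 6, $\varphi=\zeta_1\varphi+(1-\zeta_1)\varphi\in X_0^\pm$. We check that $B\varphi\in X_j^+$ for each $B$ in column $j$.

- *Degree $q$.* This follows from (11) with $\alpha=\varphi$ and $j=0$.
- *Degree $q-1$.* Put $u=GD\varphi=DG\varphi$ and $h=\varphi-D^*u=\Pi\varphi+DD^*G\varphi$. Both are in $L^2$, and $Du=0$, $D^*u+h=\varphi$, $Dh=0$. Proposition 4 gives $u\in X_1^+$ and $h\in X_0^+$. Then (11) with $\alpha=u$ gives $D^*G^2D\varphi=D^*Gu\in X_2^+$.
- *Degree $q+1$.* By (11), $u=GD^*\varphi=D^*G\varphi\in X_1^+$ and $\varphi-Du\in X_0^+$. Then (11) with $\alpha=u$ gives $DG^2D^*\varphi=DGu\in X_2^+$.

Since $q\le n-q_0$, the same argument applies to $X^-$ with $D=\bar\partial_b^*$, the last two rows of the table being interchanged. So $B\varphi\in X_j^+\cap X_j^-$, and Lemma 6 gives $F^j(\Lambda)\zeta_0B\varphi\in H^s$.

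Thus $\zeta_0B$ maps the Hilbert space $\{\varphi\in L^2:\zeta_1\varphi\in H^s\}$ into the Hilbert space with norm $\|F^j(\Lambda)\cdot\|_{H^s}$. Its graph is closed because $B$ is bounded on $L^2$. The closed graph theorem and $f\le\sqrt2F$ give the estimate. ∎

## 6. Two complements

In this section $\bar\partial_b$ has closed range in all degrees.

**Extreme degrees and dimension three.** Assume (P) with $q_0=1$, and let $n\ge1$. Then the estimate in (b) holds in degrees $0$ and $n$, with $j=2$ for $G$ and $j=1$ for $\bar\partial_bG$ and $\bar\partial_b^*G$.

Indeed, on functions $G=\bar\partial_b^*G^2\bar\partial_b$. The "degree $q-1$" argument with $q=1$ gives membership in $X_j^+$, since it uses only $q\ge q_0$. The negative version of (11) gives membership in $X_j^-$, since $0\le n-1$. Degree $n$ is symmetric. For $n=1$ these are the estimates of [8, Theorem 1.5], without the assumption that $G$ is globally regular.

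**The Green kernel.** In any degree where the estimate for $G$ holds, let $W=\zeta_0G\hat\zeta$, with $\hat\zeta$ a cutoff supported off $\operatorname{supp}\sigma$. Then $W:L^2\to H^s$ for all $s$.

Suppose that $G$ is globally regular, or that $\hat\zeta\prec\hat\sigma$ for some $\hat\sigma$ satisfying (P). In either case $W^*$ is continuous on $C^\infty$. By duality, for every $k$ there is $a$ with $W:H^{-k}\to H^{-a}$. Interpolation gives $W:H^{-k/2}\to H^{(s-a)/2}$ for all $s$, so $W$ has a smooth kernel. Together with $G=G^*$, this recovers [8, Theorem 1.6].
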